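\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\No}{\mathbb{N}_0}
\newcommand{\tn}{\mathbf{t}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\qn}{\mathsf{n}}
\newcommand{\qb}{\mathsf{b}}
\newcommand{\qf}{\mathsf{f}}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\load}{\operatorname{load}}

\begin{document}

\title{Nuclear embeddings of generalised\\ Morrey smoothness spaces}
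\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterise the nuclear embeddings within the scales of generalised Besov-Morrey, Triebel-Lizorkin-Morrey, Besov-type and Triebel-Lizorkin-type spaces on a bounded Lipschitz domain. The Morrey functions $\vp_i\in\mathcal G_{p_i}$ and the admissible smoothness sequences are arbitrary, and all limiting cases are included. For power functions, Haroske and Skrzypczak found one criterion which serves all scales. We show that in general the scales have different criteria. We also extend their theorem to quasi-Banach source spaces. The proofs combine trace duality with sharp multiplier estimates on the tree of dyadic cubes.
\end{abstract}

\noindent{\em Keywords:} nuclear embeddings, generalised Morrey spaces, generalised smoothness, Besov-type and Triebel-Lizorkin-type spaces

\smallskip
\noindent{\bfseries MSC} (2020): 46E35, 47B10

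\section{Introduction}

Throughout, $\Omega\subset\Rd$ is a bounded Lipschitz domain. We consider smoothness spaces on $\Omega$ modelled on the generalised Morrey space $\mathcal M_{\vp,p}$, whose quasi-norm is
\[
\|f\mid\mathcal M_{\vp,p}\|=\sup_P\vp(\ell(P))\Big(\frac1{|P|}\int_P|f(x)|^p\,dx\Big)^{1/p}.
\]
Here $P$ runs through the dyadic cubes and $\ell(P)$ is the side length. The choice $\vp(t)=t^{d/u}$, $u\ge p$, yields the Morrey space $\mathcal M_{u,p}$, and $u=p$ yields $L_p$. The corresponding Besov-Morrey spaces $\cN$ and Triebel-Lizorkin-Morrey spaces $\mathcal E$ are due to Nakamura, Noi and Sawano \cite{NNS}. The Besov-type spaces $B$ and Triebel-Lizorkin-type spaces $F$ are due to Haroske and Liu \cite{HL}. Every $\mathcal E$-space is an $F$-space, so there are three scales $A\in\{\cN,B,F\}$. We allow the weights $2^{js}$ to be replaced by any admissible sequence $\sigma$, and ask when
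\begin{equation}\label{id}
\id_A:A^{\sigma_1}_{\vp_1,p_1,q_1}(\Omega)\hookrightarrow A^{\sigma_2}_{\vp_2,p_2,q_2}(\Omega)
\end{equation}
is nuclear in the sense of Grothendieck \cite{Gro}.

For classical Besov spaces the answer goes back to Pietsch \cite{Pi71}, apart from the limiting case, which was treated in part in \cite{EGL} and settled by Triebel \cite{Tr17}. Cobos, Dom\'{\i}nguez and K\"uhn \cite{CDK} dealt with logarithmic smoothness by wavelet methods. Haroske, Leopold, Moura and Skrzypczak \cite{HLeMS} obtained the criterion for Besov spaces with arbitrary admissible sequences. These results rest on Tong's theorem on diagonal operators \cite{To} and its vector-valued version \cite{HLS}. They involve the number $\tn(r_1,r_2)$ defined by
\[
\frac1{\tn(r_1,r_2)}=1-\Big(\frac1{r_1}-\frac1{r_2}\Big)_+,\qquad 1\le r_1,r_2\le\infty .
\]

The closest earlier work is that of Haroske and Skrzypczak \cite{HS22}. For $\vp_i(t)=t^{d/u_i}$, $\sigma_{i,j}=2^{js_i}$ and $p_i,q_i\ge1$, their main theorem states that \eqref{id} is nuclear if, and only if,
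\begin{equation}\label{old}
\frac{s_1-s_2}d>1-\frac1{u_2}+\min\Big\{\frac1{u_1},\frac{\vr}{u_2}\Big\},\qquad \vr=\min\Big\{1,\frac{p_2}{p_1}\Big\}.
\end{equation}
This condition depends neither on the scale nor on $q_1,q_2$. For general $\vp_i$, compactness has recently been studied in \cite{HMS26} and entropy numbers in \cite{Liu}. We know of no result on nuclearity in that setting.

Our purpose is to characterise the nuclearity of \eqref{id} for all $1\le p_i<\infty$, $1\le q_i\le\infty$, $\vp_i\in\mathcal G_{p_i}$ and admissible $\sigma_i$. With $\vr$ as in \eqref{old}, put
\begin{equation}\label{ab}
w_j=\frac1{\vp_2(2^{-j})},\qquad \alpha_j=\max_{0\le\mu\le j}\vp_1(2^{-\mu})\,w_\mu^{\vr},\qquad \beta_j=\alpha_j\,w_j^{1-\vr},
\end{equation}
and
\begin{equation}\label{om}
\omega_j=\frac{2^{jd}a_j}{\beta_j},\qquad\text{where}\quad a_j=\frac{\sigma_{2,j}}{\sigma_{1,j}} .
\end{equation}
The sequences $\alpha$ and $\beta$ are non-decreasing and start with $1$. For $\gamma\in\{\alpha,\beta\}$ let
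\begin{equation}\label{block}
J_k(\gamma)=\{j\in\No:2^k\le\gamma_j<2^{k+1}\},\qquad [\omega]_{\gamma,t}=\sum_{k=0}^\infty\big\|(\omega_j)_{j\in J_k(\gamma)}\big\|_{t},
\end{equation}
where $\|\cdot\|_t$ is the $\ell_t$-norm. By Theorem~\ref{main}, $\id_A$ is nuclear if, and only if, $\omega\in c_0$ and
\[
\begin{cases}
\|\omega\|_{\tn(q_1,q_2)}<\infty&\text{for }A=\cN,\\
[\omega]_{\beta,\tn(q_1,q_2)}<\infty&\text{for }A=F,\\
[\omega]_{\alpha,\tn(q_1,q_2/\vr)}<\infty&\text{for }A=B\text{, with the following proviso.}
\end{cases}
\]
For $A=B$ the condition is always necessary. It is sufficient, for instance, if $p_1\le p_2$, or if $\sigma_{i,j}=2^{js_i}$ and $s_1-s_2\ne d-d/p_2+d/p_1$. On this line it can fail to be sufficient. For the remaining cases we prove a necessary and sufficient condition of a different kind: it asks for a decomposition of the scalar sequence $a$, and we do not claim a closed form for it.

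A single logarithmic factor in $\vp_2$ already produces three different thresholds for the three scales, see Example~\ref{ex1}. We also extend \eqref{old} to all $0<p_1<\infty$ and $0<q_1\le\infty$, see Corollary~\ref{power}. The target space is always a Banach space.

As in \cite{CDK,HS22}, we pass to sequence spaces by wavelets. In \cite{HS22} the nuclear norms of the single wavelet levels are then added up, which is not precise enough here. We use trace duality and the symmetries of the dyadic tree to express the nuclear norm through multipliers acting in the opposite direction. The main work is to estimate these multipliers when many levels interact.

Section~\ref{s2} introduces the spaces and carries out the reduction to sequences. Section~\ref{s3} contains the duality formula. The estimates for sequence spaces are proved in Section~\ref{s4}. The main theorem, its consequences and two examples follow in Section~\ref{s5}.

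\section{Function spaces of generalised Morrey type}\label{s2}

We write $\lesssim$, $\gtrsim$ and $\sim$ for estimates up to unimportant positive constants. A dyadic cube $Q=2^{-j}([0,1)^d+m)$ has \emph{level} $j_Q=j$, corner $x_Q=2^{-j}m$ and characteristic function $\chi_Q$. We abbreviate $\|g\|_{p,P}=(|P|^{-1}\int_P|g|^p)^{1/p}$. In this section $0<p<\infty$ and $0<q\le\infty$.

\subsection{Smoothness spaces on $\Rd$}

The class $\mathcal G_p$ consists of the non-decreasing functions $\vp:(0,\infty)\to(0,\infty)$ for which $t^{-d/p}\vp(t)$ is non-increasing. We normalise $\vp(1)=1$. A positive sequence $\sigma=(\sigma_j)_{j\in\No}$ is \emph{admissible} if $\sigma_{j+1}\sim\sigma_j$. Let $(\widehat{\eta_j})_{j\in\No}$ be a smooth, real, even dyadic resolution of unity of the usual form, with $\widehat{\eta_j}$ supported in $|\xi|\le2^{j+1}$.

\begin{definition}
Let $\vp\in\mathcal G_p$. For a sequence $g=(g_j)_{j\in\No}$ of measurable functions put
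\begin{align*}
\|g\mid\cN\|&=\big\|\big(\|g_j\mid\mathcal M_{\vp,p}\|\big)_{j\ge0}\big\|_q,\\
\|g\mid B\|&=\sup_P\vp(\ell(P))\,\big\|\big(\|g_j\|_{p,P}\big)_{j\ge\max(j_P,0)}\big\|_q,\\
\|g\mid F\|&=\sup_P\vp(\ell(P))\,\Big\|\,\big\|(g_j)_{j\ge\max(j_P,0)}\big\|_q\Big\|_{p,P}.
\end{align*}
For $A\in\{\cN,B,F\}$ and admissible $\sigma$, the space $A^\sigma_{\vp,p,q}(\Rd)$ consists of all $f\in\mathcal S'(\Rd)$ with finite quasi-norm $\|(\sigma_j\,\eta_j*f)_j\mid A\|$. The space $A^\sigma_{\vp,p,q}(\Omega)$ consists of their restrictions to $\Omega$, with the quotient quasi-norm.
\end{definition}

\begin{remark}\label{special}
For $\sigma_j=2^{js}$ these are the spaces $\cN^s_{\vp,p,q}$, $B^{s,\vp}_{p,q}$ and $F^{s,\vp}_{p,q}$ of \cite{NNS,HL}, in the normalisation of \cite{HMS26}. For $q<\infty$, the spaces $\mathcal E^s_{\vp,p,q}$ are defined only when $t^{-\varepsilon}\vp(t)$ is almost increasing for some $\varepsilon>0$. Whenever they are defined, they equal $F^{s,\vp}_{p,q}$ \cite[Theorem~4.1]{HLiMS}. We do not need that hypothesis.

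The function $\vp(t)=t^{d/u}$ gives $\cN^s_{u,p,q}$, $\mathcal E^s_{u,p,q}$ and the spaces $A^{s,\tau}_{p,q}$ of \cite{YSY} with $\tau=\frac1p-\frac1u$. The case $u=\infty$, that is $\vp\equiv1$, includes $B^s_{\infty,q}$ and $F^s_{\infty,q}$. The function $\vp(t)=t^{d/p}$ gives the spaces $B^\sigma_{p,q}$ and $F^\sigma_{p,q}$ of generalised smoothness.
\end{remark}

\subsection{Wavelet decomposition}

For $\sigma_j=2^{js}$, wavelet characterisations can be found in \cite{HMS22,HLiMS}. We derive the version we need from the following lemma, which uses the almost diagonal technique of Frazier and Jawerth \cite{FJ}. Put
\[
K^N_{j,l}(x)=2^{jd-|j-l|N}(1+2^j|x|)^{-N},\qquad\text{so that}\qquad K^{2N+d}_{l,j}\le K^N_{j,l}.
\]

\begin{lemma}\label{kernel}
There is an $N$ with the following property. Suppose that each $g_l$ is either constant on the cubes of level $l$, or tempered with spectrum in $|\xi|\le2^{l+1}$. If $|h_j|\le\sum_{l}K^N_{j,l}*|g_l|$ for all $j$, then $\|(\sigma_jh_j)_j\mid A\|\lesssim\|(\sigma_jg_j)_j\mid A\|$.
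\end{lemma}

\begin{proof}
Fix $0<r<\min(1,p,q)$ and set $g_l=0$ for $l<0$. For $k\in\mathbb Z$ and $i\in\No$ let
\[
(T_{k,i}g)_j(x)=\Big(2^{jd}\int_{|y-x|\le2^{i-j}}|g_{j+k}(y)|^r\,dy\Big)^{1/r}.
\]
For $x\in P$ and $j\ge j_P$, all these balls lie in a fixed union of at most $C2^{id}$ cubes of level $j_P-|k|$, and $j+k\ge j_P-|k|$. The Hardy-Littlewood and Fefferman-Stein maximal inequalities with exponents $p/r$ and $q/r$ therefore give
\[
\|T_{k,i}g\mid A\|\lesssim2^{(|k|+i)M_0}\|g\mid A\|
\]
with some $M_0=M_0(d,p,r)$. Cubes with $j_P>j$ occur only for $A=\cN$, and for them H\"older's inequality and $\vp(\ell(P))\le\vp(2^{-j})$ suffice.

For every $M$ we have
\begin{equation}\label{PP}
|g_l(y)|^r\le C_M\,2^{ld}\int|g_l(z)|^r(1+2^l|y-z|)^{-M}dz .
\end{equation}
This is obvious for step functions. In the other case it is Nikol'skij's inequality, applied to $g_l\,\phi(2^l(\cdot-y))$ with a band-limited Schwartz function $\phi$, $\phi(0)=1$. Insert \eqref{PP} into the bound for $h_j$ and split the integral into dyadic annuli. If $N$ is large in terms of $M$, $r$ and $\sigma$, the result is
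\[
\sigma_j|h_j|\lesssim\sum_{k,i}2^{-(|k|+i)M}\big(T_{k,i}(\sigma_lg_l)_l\big)_j .
\]
Now take $M>M_0$ and use the $r$-triangle inequality.
\end{proof}

Let $\psi^e_Q=\psi^e(2^{j_Q}(\cdot-x_Q))$ be a real Daubechies system. Here $j_Q\ge0$ for the wavelets $e=1,\dots,2^d-1$, and $j_Q=0$ for the scaling function $e=0$. Put $\lambda^e_Q(f)=2^{j_Qd}\langle f,\psi^e_Q\rangle$. With any sequence $\lambda=(\lambda_Q)$ we associate the step functions $\lambda_j=\sum_{j_Q=j}\lambda_Q\chi_Q$.

\begin{proposition}\label{wave}
If the wavelets are sufficiently regular, then $f\mapsto(\lambda^e(f))_e$ is an isomorphism of $A^\sigma_{\vp,p,q}(\Rd)$ onto the space of sequences with $\sum_e\|(\sigma_j\lambda_j^e)_j\mid A\|<\infty$. Its inverse is $\lambda\mapsto\sum_{e,Q}\lambda^e_Q\psi^e_Q$.
\end{proposition}

\begin{proof}
By \eqref{PP}, the function space and the sequence space embed into $B^{-S}_{\infty,\infty}$ and its sequence space, for some $S$. So the classical wavelet theorem \cite{Tr06} shows that both maps are defined and are inverse to each other. Smoothness and vanishing moments give
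\[
|\eta_l*\psi^e_Q(x)|\lesssim2^{-|j_Q-l|N}(1+2^{j_Q}|x-x_Q|)^{-N}
\]
for any prescribed $N$. For the synthesis map, apply Lemma~\ref{kernel} with $g_l=\lambda^e_l$. For the coefficient map, apply it with $g_l=\eta_l*f$, using $f=\sum_l\tilde\eta_l*\eta_l*f$, where $\tilde\eta_l=\eta_{l-1}+\eta_l+\eta_{l+1}$ and $\eta_{-1}=0$.
\end{proof}

\subsection{Spaces on domains}

Let $\cT$ be the tree of dyadic subcubes of $Q_0=[0,1)^d$, and let $\cT_j$ be its $j$-th level. For $\lambda=(\lambda_Q)_{Q\in\cT}$, the quasi-norms $\|(\lambda_j)_j\mid A\|$ with $A=\cN,B,F$ define the spaces $\qn_{\vp,p,q}$, $\qb_{\vp,p,q}$, $\qf_{\vp,p,q}$. Since $\vp\in\mathcal G_p$, only cubes $P\in\cT$ are needed in the suprema. Each of the three spaces $X$ satisfies
\begin{equation}\label{sand}
\qn_{\vp,p,\min(1,p,q)}\hookrightarrow X\hookrightarrow\qn_{\vp,p,\infty}=\qb_{\vp,p,\infty}.
\end{equation}
We write $\qn_i,\qb_i,\qf_i$ for the spaces with parameters $\vp_i,p_i,q_i$. For a scalar sequence $a=(a_j)_{j\in\No}$ let $D_a\lambda=(a_{j_Q}\lambda_Q)_{Q\in\cT}$.

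\begin{proposition}\label{transfer}
Let $p_2,q_2\ge1$ and $a_j=\sigma_{2,j}/\sigma_{1,j}$. The embedding \eqref{id} exists and is nuclear if, and only if, $D_a$ is a nuclear operator between the corresponding spaces on $\cT$. This remains true if source and target belong to different scales.
\end{proposition}

\begin{proof}
\emph{Step 1.} We need a bounded linear extension operator. Rychkov's operator \cite[Theorem~4.1]{Ry}, after the usual localisation, is a finite sum
\[
\Pi g=\sum_i\chi_i\sum_{k=0}^\infty\Theta_{i,k}*\big(\mathbf 1_{U_i}\cdot\tilde\Theta_{i,k}*(\chi_ig)\big)
\]
with $\chi_i\in C_0^\infty(\Rd)$ and open sets $U_i$. The kernels are Schwartz functions, and for $k\ge1$ they are $L_1$-normalised dyadic dilates of fixed functions all of whose moments vanish. The operator $\Pi$ is bounded on every classical Besov space. Moreover $\Pi g$ depends only on $g|_\Omega$ and equals $g$ on $\Omega$.

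By Taylor's formula, the operators $\eta_j*(\chi_i\,\Theta_{i,k}*\cdot)$ and $\tilde\Theta_{i,k}*(\chi_i\,\tilde\eta_l*\cdot)$ have kernels bounded by $C_NK^N_{j,k}(x-y)$ and $C_NK^N_{k,l}(x-y)$ for every $N$. Composing them and summing over $k$, we get
\[
|\eta_j*\Pi g|\le C_N\sum_lK^N_{j,l}*|\eta_l*g|
\]
for every $N$. By Lemma~\ref{kernel}, $\Pi$ is bounded on $A^\sigma_{\vp,p,q}(\Rd)$. For power functions $\vp$ and $\sigma_j=2^{js}$ compare \cite{Yao}.

\emph{Step 2.} Extend $f$ by $\Pi$, expand the extension into wavelets, and restrict to $\Omega$. The wavelets whose supports meet $\Omega$ are indexed by subcubes of finitely many unit cubes. So \eqref{id} is a finite sum of operators which factor through $D_a$.

Conversely, choose a cube $R$ of non-negative level such that $\psi^1_Q$ is supported in $\Omega$ for all $Q\subset R$. After an integer translation, $R\in\cT$. Synthesis and analysis with these wavelets show that the part of $D_a$ acting on the subcubes of $R$ factors through \eqref{id}. Up to a finite-rank operator, $D_a$ is a sum of $2^{j_Rd}$ isometric copies of this part.
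\end{proof}

\section{Nuclear operators}\label{s3}

An operator $T:X\to Y$ into a Banach space is \emph{nuclear} if $T=\sum_kx_k^*\otimes y_k$ with $x_k^*\in X'$, $y_k\in Y$ and $\sum_k\|x_k^*\|\,\|y_k\|<\infty$. The infimum of these sums is the nuclear norm $\nu(T)$. Nuclear operators form a complete normed ideal. For every finite-rank operator $S:Y\to X$,
\begin{equation}\label{trace}
\tr(TS)=\sum_kx_k^*(Sy_k).
\end{equation}
For finite-dimensional normed spaces one has the trace duality
\[
\nu(T)=\sup\{|\tr(TS)|:\|S:Y\to X\|\le1\}.
\]
See \cite{Pi80} for these facts.

From now on $p_i,q_i\ge1$, except in Theorem~\ref{quasi} and Corollary~\ref{power}. Let $X\in\{\qn_1,\qb_1,\qf_1\}$ and $Y\in\{\qn_2,\qb_2,\qf_2\}$. For any sequence $a\ge0$ put
\[
\Lambda(a)=\sup\Big\{\sum_j2^{jd}a_j\theta_j:\ \theta\ge0\text{ finitely supported},\ \|D_\theta:Y\to X\|\le1\Big\}.
\]
This functional is monotone and countably subadditive. The next lemma is an instance of the classical averaging argument for diagonal operators, cf.\ \cite{To,Pi80}.

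\begin{lemma}\label{dual}
If $a\ge0$ has finite support, then $\nu(D_a:X\to Y)=\Lambda(a)$.
\end{lemma}

\begin{proof}
The restriction to the levels $j\le m$ is a norm-one projection in $X$ and in $Y$, so we may work in finite dimensions. Consider the compact group generated by the unimodular multipliers $(\lambda_Q)\mapsto(\varepsilon_Q\lambda_Q)$ and the automorphisms of the truncated tree. It acts isometrically on both spaces and commutes with $D_a$. Replacing $S$ by the average of $g^{-1}Sg$ over this group preserves $\tr(D_aS)$ and does not increase $\|S\|$.

The average is diagonal. As the automorphisms are transitive on each level, it has the form $D_\theta$. Finally, $\tr(D_aD_\theta)=\sum_j2^{jd}a_j\theta_j$ and $\|D_\theta\|=\|D_{|\theta|}\|$.
\end{proof}

\section{Nuclear embeddings of Morrey sequence spaces}\label{s4}

In this section $a\ge0$ is arbitrary and $\omega_j=2^{jd}a_j/\beta_j$. We use the notation \eqref{ab} and \eqref{block}, and write $\tn=\tn(q_1,q_2)$ and $\tn_\vr=\tn(q_1,q_2/\vr)$. The sequence $a^{[m]}$ is obtained from $a$ by replacing the entries with $j<m$ by zero.

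\subsection{Finite-dimensional spaces and tails}

On a single level $j$, the spaces $\qn_i,\qb_i,\qf_i$ all reduce to the space $m^j_i$ of step functions $g$ on $\cT_j$ with norm $\max_{j_P\le j}\vp_i(\ell(P))\|g\|_{p_i,P}$. Note that $\|g\|_\infty\le w_j\|g\mid m_2^j\|$. We use the following known estimate, see \cite[Proposition~4.2]{HS25} and, in the present scaling, \cite[Proposition~3.9]{Liu}.

\begin{lemma}\label{one}
We have $\|\id:m_2^j\to m_1^j\|\sim\beta_j$, uniformly in $j$.
\end{lemma}

Lemmas~\ref{dual} and~\ref{one} show that the $j$-th level of $D_a$ has nuclear norm $\sim\omega_j$. Bounded nuclear norms of the finite sections do not imply nuclearity, as $\id:\ell_1\to\ell_\infty$ shows. The next result gives the correct condition.

\begin{proposition}\label{tail}
Let $X\in\{\qn_1,\qb_1,\qf_1\}$ and $Y\in\{\qn_2,\qb_2,\qf_2\}$.
\begin{itemize}
\item[\upshape(i)] If $\Lambda(a^{[m]})\to0$, then $D_a:X\to Y$ is nuclear. This holds in particular if $\omega\in\ell_1$.
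\item[\upshape(ii)] Suppose that a nuclear operator $T:X\to Y$ agrees with $D_a$ on the finitely supported sequences. Then $\Lambda(a)\le\nu(T)$ and $\omega\in c_0$. If $Y$ is $\qn_2$ or $\qb_2$, then $\Lambda(a^{[m]})\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1.} In (i), Lemma~\ref{dual} shows that the finite sections of $D_a$ form a Cauchy sequence for the nuclear norm. Their limit agrees with $D_a$ in each coordinate.

In (ii), formula \eqref{trace} with $S=D_\theta$ gives $\Lambda(a)\le\nu(T)$. It suffices to prove the last assertion. Indeed, by \eqref{sand} we may then apply it with target $\qn_{\vp_2,p_2,\infty}$, which yields $\omega\in c_0$.

Write $T=\sum_kx_k^*\otimes y_k$ with $\|y_k\|\le1$ and $\sum_k\|x_k^*\|<\infty$. Fix $n\in\mathbb N$ and $\delta>0$. For all large $m$ we shall construct an operator $U$ on $Y$ which acts on each level $j$ by a matrix $U_j$, with $U_j=0$ for $j<m$, such that
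\begin{equation}\label{U}
\|U\|\le C_0,\qquad\tr U_j\ge\tfrac14\,2^{jd}\quad(j\ge m),\qquad\|Uy_k\|\le\delta\quad(k\le n).
\end{equation}
Here $C_0$ is independent of $n$ and $\delta$. Then \eqref{trace} with $S=D_\theta U$ gives
\[
\tfrac14\Lambda(a^{[m]})\le\delta\sum_{k\le n}\|x_k^*\|+C_0\sum_{k>n}\|x_k^*\|,
\]
and the assertion follows.

\emph{Step 2.} Put $e_j=\sum_{k\le n}\|(y_k)_j\|_{p_2,Q_0}$, so that $\|e\|_{q_2}\le n$. By Chebyshev's inequality, the set
\[
G_j=\Big\{Q\in\cT_j:\sum_{k\le n}|(y_k)_Q|\le2e_j\Big\}
\]
contains at least half of $\cT_j$. If $q_2<\infty$, let $U_j$ be the restriction to $G_j$ for $j\ge m$. Then $\|Uy_k\|\le2\|(e_j)_{j\ge m}\|_{q_2}$, and \eqref{U} holds for large $m$.

\emph{Step 3.} Let $q_2=\infty$, so that $Y$ is the $\ell_\infty$-sum of the spaces $m_2^j$. The vectors $((y_k)_Q)_{k\le n}$, $Q\in G_j$, lie in a bounded subset of $\mathbb C^n$ that does not depend on $j$. Divide this subset into $H$ pieces of $\ell_\infty$-diameter at most $\delta$.

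For $\mu\le j$, sort the cubes of $G_j$ into classes according to this piece and to their ancestor of level $\mu$. Discard the classes with fewer than $2^{(j-\mu)d}/(8H)$ elements. This removes at most $2^{jd}/8$ cubes. Let $R^\mu$ be the restriction to the remaining cubes. Let $E^\mu$ average over each remaining class and vanish elsewhere. Then
\[
|(R^\mu-E^\mu)(y_k)_j|\le\delta\quad(k\le n),\qquad\tr(R^\mu-E^\mu)\ge\tfrac38\,2^{jd}-H2^{\mu d}.
\]
If $w$ is bounded, take $U_j=R^0-E^0$. Since $E^0$ is a contraction in $L_\infty$, \eqref{U} holds for large $m$ with $C_0=1+\sup_jw_j$.

Let $w$ be unbounded and $\|g\mid m_2^j\|\le1$. The operator $E^\mu$ is a contraction in $L_{p_2}(P)$ when $j_P\le\mu$. The lower bound on the size of the classes gives $|E^\mu g|\le8Hw_\mu$. Hence
\[
\vp_2(\ell(P))\|E^\mu g\|_{p_2,P}\le\begin{cases}1,&j_P\le\mu,\\8Hw_\mu/w_{j_P},&j_P>\mu.\end{cases}
\]
Choose $\mu_1<\dots<\mu_{8H}$ with $w_{\mu_{i+1}}\ge8Hw_{\mu_i}$. For a given $P$, the bound exceeds $1$ for at most one $\mu_i$, and there it is at most $8H$. So the mean $U_j$ of the operators $R^{\mu_i}-E^{\mu_i}$ has norm at most $3$. The $\mu_i$ do not depend on $j$, so \eqref{U} holds for large $m$.
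\end{proof}

\begin{remark}
The limiting case in \cite[Theorem~4.9]{HS22} is treated by making the tails of the functionals small in $\ell_{q_1'}$, which requires $q_1>1$. The proof above covers $q_1=1$ as well. The classes in Step~3 are modelled on the uniform approximation technique for $L_p$ in \cite{PR}.
\end{remark}

\subsection{Besov-Morrey and Triebel-Lizorkin-type sequences}

\begin{theorem}\label{NF}
The following estimates hold with constants independent of $a$.
\begin{itemize}
\item[\upshape(i)] For $(X,Y)=(\qn_1,\qn_2)$ we have $\Lambda(a)\sim\|\omega\|_{\tn}$.
\item[\upshape(ii)] For $(X,Y)=(\qf_1,\qf_2)$ we have $\Lambda(a)\sim[\omega]_{\beta,\tn}$. The same holds for $(\qb_1,\qb_2)$ if $p_1\le p_2$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $r$ be conjugate to $\tn$, that is, $\frac1r=(\frac1{q_1}-\frac1{q_2})_+$. The space $\qn_i$ is the $\ell_{q_i}$-sum of the $m_i^j$. So Lemma~\ref{one} gives $\|D_\theta:\qn_2\to\qn_1\|\sim\|\theta\beta\|_r$, and (i) follows. For (ii) we prove
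\begin{equation}\label{mult}
\|D_\theta:Y\to X\|\sim\Theta:=\sup_{\mu\ge0}\beta_\mu\|(\theta_j)_{j\ge\mu}\|_r .
\end{equation}
Summing a geometric series gives $\Theta\sim\sup_k\|(\theta_j\beta_j)_{j\in J_k(\beta)}\|_r$, so (ii) follows from \eqref{mult} by duality.

\emph{Step 1.} By Lemma~\ref{one} there is a unit vector $g\in m_2^\mu$ with $\|g\mid m_1^\mu\|\gtrsim\beta_\mu$. Let $\|(x_j)_{j\ge\mu}\|_{q_2}=1$, and put $\lambda_j=x_jg$ for $j\ge\mu$ and $\lambda_j=0$ otherwise. Then $\|\lambda\mid Y\|\le1$ and $\|D_\theta\lambda\mid X\|\gtrsim\beta_\mu\|\theta x\|_{q_1}$. This proves the lower bound.

\emph{Step 2.} Let $\|\lambda\mid Y\|\le1$ and $P\in\cT_\mu$. If $p_1\le p_2$, H\"older's inequality bounds the contribution of $P$ to $\|D_\theta\lambda\mid X\|$ by $\vp_1(2^{-\mu})w_\mu\|(\theta_j)_{j\ge\mu}\|_r\le\Theta$. This applies to both scales.

\emph{Step 3.} Let $p_1>p_2$ and $Y=\qf_2$. We combine a device of Frazier and Jawerth with Hedberg's splitting \cite{He}. Put $G_l(x)=\|(\lambda_j(x))_{j\ge l}\|_{q_2}$ and
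\[
E_Q=\{x\in Q:G_{j_Q}(x)\le2w_{j_Q}\}.
\]
Then $|E_Q|\ge|Q|/2$ by Chebyshev's inequality. By \cite[Proposition~2.7]{FJ}, replacing every $\chi_Q$ by $\chi_{E_Q}$ changes an $L_{p_1}(\ell_{q_1})$-norm by at most a constant factor. So it suffices to estimate $\|h\|_{p_1,P}$ for
\[
h(x)=\big\|(\theta_{j_Q}\lambda_Q\chi_{E_Q}(x))_{Q\subset P}\big\|_{q_1}.
\]
Let $I_k=\{j\ge\mu:2^k\le w_j<2^{k+1}\}$ and $g_k(x)=\|(\lambda_Q\chi_{E_Q}(x))_{Q\subset P,\,j_Q\in I_k}\|_{q_2}$. Clearly $g_k\le G_\mu$. If $g_k(x)\neq0$ and $Q$ is the largest cube with $j_Q\in I_k$ and $x\in E_Q$, then $g_k(x)\le G_{j_Q}(x)\le2^{k+2}$. Moreover $\|(\theta_j)_{j\in I_k}\|_r\le\Theta\alpha_\mu^{-1}2^{-k(1-\vr)}$. Since $0<\vr<1$,
\[
h\le\frac\Theta{\alpha_\mu}\sum_k2^{-k(1-\vr)}\min\{2^{k+2},G_\mu\}\lesssim\frac\Theta{\alpha_\mu}\,G_\mu^\vr .
\]
As $\vr p_1=p_2$ and $\|G_\mu\|_{p_2,P}\le w_\mu$, we obtain
\[
\vp_1(2^{-\mu})\|h\|_{p_1,P}\lesssim\Theta\,\alpha_\mu^{-1}\vp_1(2^{-\mu})w_\mu^\vr\le\Theta .\qedhere
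\]
\end{proof}

\subsection{Besov-type sequences}

It remains to consider $(X,Y)=(\qb_1,\qb_2)$ with $p_1>p_2$. Put
\[
\kappa=\frac d{p_2}-\frac d{p_1}=\frac{d(1-\vr)}{p_2},\qquad V_j=2^{-jd/p_2}w_j .
\]
Fix $\mu\in\No$ and $P\in\cT_\mu$, and let $v_j=V_j/V_\mu$ for $j\ge\mu$. This sequence is non-increasing, and
\begin{equation}\label{v}
2^{-(j-\mu)d/p_2}\le v_j\le1 .
\end{equation}
For $\xi=(\xi_Q)_{Q\subset P}$, let $\xi_j$ be the vector of its entries of level $j$, and let $\xi_j|_R$ be the part indexed by subcubes of $R$. We call $\xi$ \emph{feasible} if
\begin{equation}\label{feas}
\big\|\big(\|\xi_j|_R\|_{p_2}\big)_{j\ge l}\big\|_{q_2}\le v_l\qquad\text{for all }l\ge\mu\text{ and }R\in\cT_l,\ R\subset P .
\end{equation}
The substitution $\lambda_Q=w_\mu(|P|/|Q|)^{1/p_2}\xi_Q$ identifies the feasible $\xi$ with the elements of the unit ball of $\qb_2$ that are supported on the subcubes of $P$. Hence $\|D_\theta:\qb_2\to\qb_1\|=\sup_\mu M_\mu(\theta)$, where
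\begin{equation}\label{M}
M_\mu(\theta)=\vp_1(2^{-\mu})w_\mu\sup_{\xi\text{ feasible}}\big\|\big(2^{(j-\mu)\kappa}\theta_j\|\xi_j\|_{p_1}\big)_{j\ge\mu}\big\|_{q_1}.
\end{equation}
The next lemma constructs feasible sequences with about $n_j$ entries of size $h_j$ on level $j$.

\begin{lemma}\label{place}
Let $I\subset\{j\ge\mu\}$ be finite, let $K\ge1$, and let $n_j\ge1$ and $0<h_j\le v_j$ for $j\in I$. Assume that $\|(n_j^{1/p_2}h_j)_{j\in I}\|_{q_2}\le K$. If $p_2<q_2<\infty$, assume also that
\begin{equation}\label{ld}
\sum_{j\in I:\ j\ge l,\ n_j<2^{(l-\mu)d}}n_jh_j^{q_2}\le K^{q_2}\,2^{(l-\mu)d}v_l^{q_2}\qquad\text{for all }l\ge\mu .
\end{equation}
Then there is a feasible $\xi$ with $\|\xi_j\|_{p_1}\ge c\,K^{-1}n_j^{1/p_1}h_j$ for $j\in I$, where $c=c(d)>0$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Dividing $h$ by $K$, we may assume $K=1$. If $q_2\le p_2$, then \eqref{ld} holds automatically, by \eqref{v} and the identity $n_jh_j^{q_2}=n_j^{1-q_2/p_2}(n_j^{1/p_2}h_j)^{q_2}$.

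If $n_j>2^{(j-\mu)d}$, decrease $n_j$ to this value and increase $h_j$ so that $n_j^{1/p_2}h_j$ is unchanged. Then $n_j^{1/p_1}h_j$ increases, $h_j\le v_j$ still holds by \eqref{v}, and $j$ does not occur in \eqref{ld}. After rounding down, we may assume that $n_j=2^{(k_j-\mu)d}$ with integers $\mu\le k_j\le j$.

For each $j\in I$ we shall mark one cube of level $j$ in every subcube of $P$ of level $k_j$. We put $\xi_Q=h_j$ on these cubes and $\xi_Q=0$ on all unmarked cubes. It suffices to show that $\xi/4$ is feasible.

Let $R\subset P$ have level $l$. The levels $j$ with $k_j\ge l$ are spread evenly over such cubes. Their total contribution to the left side of \eqref{feas} is at most $2^{-(l-\mu)d/p_2}\le v_l$. A level $j\ge l$ with $k_j<l$ has at most one mark in $R$, and $h_j\le v_l$. This settles $q_2=\infty$, for any choice of the marks.

\emph{Step 2.} Let $q_2<\infty$. Define $\load(R)$ as the sum of $h_{j_Q}^{q_2}$ over the cubes $Q\subset R$ marked so far. Treat the levels $j\in I$ in decreasing order. From each cube of level $k_j$ descend to level $j$, always passing to a child of least load, and mark the cube reached.

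Consider the moment when exactly the levels $j\ge l$ have been treated. Then the loads of two siblings of level at most $l$ differ by at most $v_l^{q_2}$. Indeed, in round $j$, siblings of level at most $k_j$ receive equal increments. Among siblings of higher level at most one receives an increment; it has least load, and the increment is $h_j^{q_2}\le v_l^{q_2}$. Following the chain from $P$ down to $R$, we obtain at that moment
\[
\load(R)\le2^{-(l-\mu)d}\load(P)+2v_l^{q_2}.
\]
The levels with $k_j\ge l$ contribute equally to $\load(R)$ and to $2^{-(l-\mu)d}\load(P)$. Cancelling them and using \eqref{ld}, we get
\[
\sum_{j\ge l,\ k_j<l}\|\xi_j|_R\|_{p_2}^{q_2}\le3v_l^{q_2}.
\]
Together with Step~1, this proves the lemma.
\end{proof}

\begin{theorem}\label{Bexp}
Let $p_1>p_2$ and $(X,Y)=(\qb_1,\qb_2)$. Then $\Lambda(a)\gtrsim[\omega]_{\alpha,\tn_\vr}$. The reverse estimate holds in each of the following cases:
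\begin{itemize}
\item[\upshape(a)] $q_2=\infty$ or $q_2\le\vr q_1$;
\item[\upshape(b)] $\sum_{j\ge l}V_j\lesssim V_l$ for all $l\in\No$;
\item[\upshape(c)] $a=((2^{-js})_j)^{[m]}$ with $s\ne d-\kappa$; the constant does not depend on $m$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $r$ be conjugate to $\tn_\vr$, that is, $\frac1r=(\frac1{q_1}-\frac\vr{q_2})_+$.

\emph{Step 1.} If $\|\lambda\mid\qb_2\|\le1$, then $\|\lambda_j\|_{p_1,P}\le\|\lambda_j\|_{p_2,P}^\vr\,w_j^{1-\vr}$. H\"older's inequality gives
\[
\|D_\theta\|\le\sup_\mu\alpha_\mu\|(\theta_jw_j^{1-\vr})_{j\ge\mu}\|_r\lesssim\sup_k\|(\theta_j\beta_j)_{j\in J_k(\alpha)}\|_r .
\]
The lower estimate for $\Lambda(a)$ follows by duality. If $q_2\le\vr q_1$, then $\tn_\vr=1$, and the reverse estimate is just the subadditivity of $\Lambda$.

\emph{Step 2.} In the other cases it suffices, again by subadditivity, to show that
\begin{equation}\label{I}
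\Lambda(a\chi_I)\lesssim\|\omega\chi_I\|_{\tn_\vr}
\end{equation}
for finite intervals $I\subset J_k(\alpha)$. Let $\mu=\min J_k(\alpha)$, so that $\alpha_\mu=\vp_1(2^{-\mu})w_\mu^\vr$.

We first prove \eqref{I} for any finite set $I\subset J_k(\alpha)$, provided that $q_2=\infty$ or $\sum_{j\in I,\,j\ge l}v_j\le Cv_l$ for all $l\ge\mu$. Given $x\ge0$ with $\|x\|_{q_2}\le1$, put $h_j=v_j$ and $n_j=\max\{1,(x_j/v_j)^{p_2}\}$. Then $n_j^{1/p_2}h_j\le v_j+x_j$, and the hypotheses of Lemma~\ref{place} hold with a fixed $K$. We have $n_j^{1/p_1}h_j\ge x_j^\vr v_j^{1-\vr}$, and
\[
\vp_1(2^{-\mu})w_\mu\,2^{(j-\mu)\kappa}v_j^{1-\vr}=\alpha_\mu w_j^{1-\vr}\ge\beta_j/2,\qquad j\in I .
\]
So \eqref{M} gives $\|D_\theta\|\gtrsim\|\theta\beta x^\vr\chi_I\|_{q_1}$. Taking the supremum over $x$, we get $\|D_\theta\|\gtrsim\|\theta\beta\chi_I\|_r$, which proves \eqref{I}. This settles (a) and (b).

\emph{Step 3.} In case (c) we may assume that $I\subset[m,\infty)$. Then $\omega_j=2^{j\delta}V_j^{\vr-1}/\alpha_j$ on $I$, with $\delta=d-\kappa-s\ne0$. Cut $I$ into the intervals on which $2^{-i-1}<V_j\le2^{-i}$, $i\in\No$. In each of them single out the endpoint where $2^{j\delta}$ is largest. Let $I_e$ be the set of points at distance $e\in\No$ from the chosen endpoint of their interval.

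Each $I_e$ meets each interval at most once, so Step~2 applies to it with $C=4$. Also $\|\omega\chi_{I_e}\|_{\tn_\vr}\lesssim2^{-e|\delta|}\|\omega\chi_{I_0}\|_{\tn_\vr}$. Summing over $e$ gives \eqref{I}.
\end{proof}

We now drop the assumptions (a)--(c). In view of (a), we may suppose that $q_1,q_2<\infty$. Let
\[
\Gamma=\Big\{(x,y):\ x,y\ge0,\ \ x+y\le1,\ \ \frac x{p_2}+\frac y{q_2}\ge\frac1{p_1}\Big\},
\]
with the additional restriction $y=0$ if $q_2\le p_2$. For fixed $\mu$ put
\[
\bar v_j=\min_{\mu\le l\le j}2^{(l-\mu)d/q_2}v_l,\qquad L_k=\{j\ge\mu:2^{-k-1}<\bar v_j\le2^{-k}\},\quad k\in\No .
\]
Let $\zeta\ge0$ be finitely supported in $[\mu,\infty)$ and put $c_j=2^{jd-(j-\mu)\kappa}\zeta_j$. Define
\begin{equation}\label{Phi}
\Phi_\mu(\zeta)=\frac1{\vp_1(2^{-\mu})w_\mu}\,\sup_{(x,y)\in\Gamma}\Big\|\Big(\big\|(c_j\bar v_j^{-y}v_j^{x+y-1})_{j\in L_k}\big\|_{\tn(q_1,\frac{q_2}{x+y})}\Big)_{k}\Big\|_{\tn(q_1,\frac{q_2}x)},
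\end{equation}
where $q_2/0=\infty$.

\begin{theorem}\label{Bgen}
Let $p_1>p_2$, $q_1,q_2<\infty$ and $(X,Y)=(\qb_1,\qb_2)$. For finitely supported $a\ge0$,
\[
\Lambda(a)\sim\inf\Big\{\sum_\mu\Phi_\mu(\zeta^\mu):\ a=\sum_\mu\zeta^\mu,\ \ \zeta^\mu\ge0,\ \ \operatorname{supp}\zeta^\mu\subset[\mu,\infty)\Big\},
\]
with constants independent of $a$.
\end{theorem}

\begin{proof}
We have $\|D_\theta\|=\sup_\mu M_\mu(\theta)$. In finite dimensions, the dual of a maximum of seminorms is the infimal convolution of their duals. Since the $M_\mu$ depend monotonically on $|\theta|$, non-negative summands suffice. So we have to show that
\begin{equation}\label{goal}
\Phi_\mu(\zeta)\sim\sup\Big\{\sum_j2^{jd}\zeta_j\theta_j:\ \theta\ge0,\ M_\mu(\theta)\le1\Big\}.
\end{equation}
Put $\vartheta_j=2^{(j-\mu)\kappa}\theta_j$, so that $\sum_j2^{jd}\zeta_j\theta_j=\sum_jc_j\vartheta_j$. Let $\tilde M(\vartheta)$ be the supremum in \eqref{M}, and $\tilde\Phi(c)$ the supremum in \eqref{Phi}. Then \eqref{goal} says that $\tilde\Phi$ is equivalent to the dual norm of $\tilde M$.

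\emph{Step 1.} Let $\xi$ be feasible. Then $\|(\|\xi_j\|_{p_2})_j\|_{q_2}\le1$ and $\|\xi_j\|_\infty\le v_j$. If $q_2>p_2$, summing the $q_2$-th power of \eqref{feas} over $R$ gives $\sum_{j\ge l}\|\xi_j\|_{q_2}^{q_2}\le2^{(l-\mu)d}v_l^{q_2}$. The left side decreases in $l$, so it is at most $\bar v_l^{q_2}$. Hence $\|(\|\xi_j\|_{q_2}/\bar v_j)_{j\in L_k}\|_{q_2}\le2$ for all $k$.

For $(x,y)\in\Gamma$ we have
\[
\|\xi_j\|_{p_1}\le\|\xi_j\|_{p_2}^x\|\xi_j\|_{q_2}^y\|\xi_j\|_\infty^{1-x-y}.
\]
Thus $(\|\xi_j\|_{p_1}\bar v_j^{-y}v_j^{x+y-1})_j$ has norm at most $2$ in the mixed space $\ell_{q_2/x}(\ell_{q_2/(x+y)}(L_k))$. By H\"older's inequality, $\tilde M(\vartheta)$ is at most twice the norm that is dual to the $(x,y)$-term of $\tilde\Phi$. This gives `$\lesssim$' in \eqref{goal}.

\emph{Step 2.} Conversely, let $\tilde\Phi(c)=1$ and $I=\operatorname{supp}c$. Consider the polytope
\[
\Delta=\{(x',x,y):(x,y)\in\Gamma,\ 0\le x'\le x,\ x'+y\le q_2/q_1\}.
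\]
For a point of $\Delta$, put $\frac1{t_0}=\frac1{q_1'}+\frac{x'}{q_2}$ and $\frac1{t_1}=\frac1{q_1'}+\frac{x'+y}{q_2}$. These exponents are not smaller than the corresponding ones in \eqref{Phi}. So $c\,\bar v^{-y}v^{x+y-1}$ has norm at most $1$ in $\ell_{t_0}(\ell_{t_1}(L_k))$. The converse of H\"older's inequality yields positive sequences $z_0,z_1,z_2$ on $I$ with
\begin{gather}
\|z_0\|_{q_1'}\lesssim1,\qquad\|z_1\|_{q_2}\lesssim1,\qquad\sup_k\|z_2\chi_{L_k}\|_{q_2}\lesssim1,\label{z}\\
c\le z_0\,z_1^{x'}(\bar vz_2)^y\,v^{1-x-y}.\label{fac}
\end{gather}
Do this at each vertex of $\Delta$ and take pointwise maxima. The number of vertices is bounded, so \eqref{z} persists. After taking logarithms, \eqref{fac} is affine in $(x',x,y)$. Hence it now holds on all of $\Delta$.

We claim that there are positive sequences $\pi,n,h$ on $I$ with $\pi\le1\le n$ and
\begin{equation}\label{sys}
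\begin{gathered}
c\le z_0\,\pi^{1/q_1}n^{1/p_1}h,\qquad\pi^{1/q_2}n^{1/p_2}h\le z_1,\qquad n^{1/p_2}h\le1,\\
\pi^{1/q_2}n^{1/q_2}h\le\bar vz_2,\qquad h\le v .
\end{gathered}
\end{equation}
The fourth inequality is omitted if $q_2\le p_2$. For each $j$, this is a linear system for $\log\pi_j$, $\log n_j$, $\log h_j$. By Farkas' lemma, it is solvable if every non-negative combination that eliminates the unknowns is a true inequality. Up to a factor, such a combination gives the five inequalities the weights $1$, $x'$, $x-x'$, $y$, $1-x-y$. It gives $n\ge1$ the weight $\frac x{p_2}+\frac y{q_2}-\frac1{p_1}$, and $\pi\le1$ the weight $\frac1{q_1}-\frac{x'+y}{q_2}$. Non-negativity of these weights means $(x',x,y)\in\Delta$, and the resulting inequality is \eqref{fac}. This proves the claim.

\emph{Step 3.} Put $X_j=(n_j^{1/p_2}h_j)^{q_2}$. Put $Z_j=n_jh_j^{q_2}\bar v_j^{-q_2}$ if $q_2>p_2$, and $Z_j=0$ otherwise. Then $X_j\le1$. Also $Z_j\le1$, because for $q_2>p_2$ we have $n_jh_j^{q_2}\le v_j^{q_2-p_2}\le\bar v_j^{q_2}$ by \eqref{sys} and \eqref{v}. By \eqref{z} and \eqref{sys} there is a constant $C$ with
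\[
\sum_{j\in I}\pi_jX_j\le C,\qquad\sum_{j\in I\cap L_k}\pi_jZ_j\le C\quad\text{for all }k .
\]
Select the indices $j\in I$ independently, with probabilities $\pi_j$. Keep a selected $j\in L_k$ if the sum of $X_i$ over all selected $i$, and the sum of $Z_i$ over the selected $i\in L_k$, are both at most $1+4C$. By Markov's inequality, $j$ is kept with probability at least $\pi_j/2$.

The set $I'$ of kept indices always satisfies the hypotheses of Lemma~\ref{place} with a fixed $K$. Indeed, for $q_2>p_2$, summing a geometric series over the blocks $L_k$ gives
\[
\sum_{j\in I',\,j\ge l}n_jh_j^{q_2}\lesssim\bar v_l^{q_2}\le2^{(l-\mu)d}v_l^{q_2}.
\]
Hence $\sum_{j\in I'}(\vartheta_jn_j^{1/p_1}h_j)^{q_1}\lesssim\tilde M(\vartheta)^{q_1}$. Taking expectations and using the first inequality in \eqref{sys}, we conclude that
\[
\sum_jc_j\vartheta_j\le\|z_0\|_{q_1'}\,\big\|\vartheta\,\pi^{1/q_1}n^{1/p_1}h\big\|_{q_1}\lesssim\tilde M(\vartheta).
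\]
This gives `$\gtrsim$' in \eqref{goal}.
\end{proof}

\section{Nuclear embeddings of Morrey smoothness spaces}\label{s5}

We return to the embedding \eqref{id}. The sequences $a$ and $\omega$ are now those of \eqref{om}.

\begin{theorem}\label{main}
Let $1\le p_i<\infty$, $1\le q_i\le\infty$, $\vp_i\in\mathcal G_{p_i}$, and let $\sigma_i$ be admissible, $i=1,2$.
\begin{itemize}
\item[\upshape(i)] $\id_\cN$ is nuclear if, and only if, $\omega\in c_0\cap\ell_{\tn(q_1,q_2)}$.
\item[\upshape(ii)] $\id_F$ is nuclear if, and only if, $\omega\in c_0$ and $[\omega]_{\beta,\tn(q_1,q_2)}<\infty$.
\item[\upshape(iii)] If $\id_B$ is nuclear, then $\omega\in c_0$ and $[\omega]_{\alpha,\tn(q_1,q_2/\vr)}<\infty$. The converse holds under each of the following assumptions:
\begin{itemize}
\item[$\bullet$] $p_1\le p_2$, or $q_2=\infty$, or $q_2\le\vr q_1$;
\item[$\bullet$] $\sum_{j\ge l}2^{-jd/p_2}w_j\lesssim2^{-ld/p_2}w_l$ for all $l\in\No$;
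\item[$\bullet$] $\sigma_{i,j}=2^{js_i}$ and $s_1-s_2\ne d-\frac d{p_2}+\frac d{p_1}$.
\end{itemize}
\item[\upshape(iv)] Let $p_1>p_2$ and $q_1,q_2<\infty$; this includes all cases left open in {\upshape(iii)}. Then $\id_B$ is nuclear if, and only if, $a=\sum_n\zeta^{(n)}$ for some sequences $\zeta^{(n)}\ge0$, finitely supported in intervals $[\mu_n,\infty)$, with
\[
\sum_n\Phi_{\mu_n}(\zeta^{(n)})<\infty .
\]
\end{itemize}
If source and target belong to different scales, then $\omega\in\ell_1$ is sufficient and $\omega\in c_0$ is necessary for nuclearity.
\end{theorem}

\begin{proof}
By Proposition~\ref{transfer} we may consider $D_a$ instead. The last assertion is contained in Proposition~\ref{tail}.

The necessity in (i)--(iii) follows from Proposition~\ref{tail}(ii) and the lower estimates in Theorems~\ref{NF} and~\ref{Bexp}. Note that $\vr=1$ and $\alpha=\beta$ when $p_1\le p_2$. Conversely, if $\omega\in c_0$ and the relevant norm of $\omega$ is finite, then the same norm of $\omega^{[m]}$ tends to zero, by dominated convergence. The upper estimates give $\Lambda(a^{[m]})\to0$, and Proposition~\ref{tail}(i) applies.

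In (iv), a decomposition as stated gives $\sum_n\nu(D_{\zeta^{(n)}})<\infty$ by Lemma~\ref{dual} and Theorem~\ref{Bgen}. So $D_a$ is nuclear. Conversely, let $D_a$ be nuclear. By Proposition~\ref{tail}(ii) there are $0=m_0<m_1<\dots$ with $\sum_k\Lambda(a\chi_{[m_k,m_{k+1})})<\infty$. Decompose each piece $a\chi_{[m_k,m_{k+1})}$ according to Theorem~\ref{Bgen}.
\end{proof}

\begin{remark}
By Remark~\ref{special}, part (ii) also settles the scale $\mathcal E^s_{\vp,p,q}$. For power functions and $\sigma_{i,j}=2^{js_i}$, the sequence $\omega$ is geometric. All the conditions then reduce to \eqref{old}, and we recover the main theorem of \cite{HS22}. For $\vp_i(t)=t^{d/p_i}$, part (i) is the criterion of \cite{HLeMS}.
\end{remark}

For ordinary smoothness, part (ii) takes a simple form. The fine indices matter only when $s_1-s_2=d$, where a Lorentz space appears.

\begin{corollary}
Let $\sigma_{i,j}=2^{js_i}$, $s=s_1-s_2$ and $\tn=\tn(q_1,q_2)$.
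\begin{itemize}
\item[\upshape(i)] If $s\ne d$, then $\id_F$ is nuclear if, and only if, $\sum_j2^{j(d-s)}/\beta_j<\infty$.
\item[\upshape(ii)] If $s=d$ and $\tn<\infty$, then $\id_F$ is nuclear if, and only if, $\sum_{j\ge1}j^{1/\tn-1}/\beta_j<\infty$.
\item[\upshape(iii)] If $s=d$ and $\tn=\infty$, then $\id_F$ is nuclear if, and only if, $\beta_j\to\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
On the interval $J_k(\beta)$ we have $\omega_j\sim2^{-k}2^{j(d-s)}$. For $s\ne d$ its $\ell_\tn$-norm there is therefore equivalent to its $\ell_1$-norm. For $s=d$ and $\tn<\infty$,
\[
[\omega]_{\beta,\tn}\sim\sum_k2^{-k}\big(\#\{j:\beta_j<2^{k+1}\}\big)^{1/\tn}\sim\sum_{j\ge0}\frac{(j+1)^{1/\tn-1}}{\beta_j}.
\]
For $s=d$ and $\tn=\infty$, the sum $[\omega]_{\beta,\infty}$ is always finite, and only the condition $\omega\in c_0$ remains.
\end{proof}

We next specialise to $\vp_i(t)=t^{d/p_i}$. Then $\beta_j=2^{jd(1/p_2-1/p_1)_+}$, and we obtain the exact $F$-counterpart of the Besov criterion in \cite{HLeMS}.

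\begin{corollary}
The embedding $F^{\sigma_1}_{p_1,q_1}(\Omega)\hookrightarrow F^{\sigma_2}_{p_2,q_2}(\Omega)$ is nuclear if, and only if,
\[
\Big(2^{jd(1-(\frac1{p_2}-\frac1{p_1})_+)}\,\frac{\sigma_{2,j}}{\sigma_{1,j}}\Big)_j\in\begin{cases}c_0\cap\ell_{\tn(q_1,q_2)},&p_1\le p_2,\\ \ell_1,&p_1>p_2.\end{cases}
\]
\end{corollary}

The definition of nuclearity makes sense for a quasi-Banach source space. In the scale $\cN$ this case reduces to the previous one.

\begin{theorem}\label{quasi}
Let $0<p_1<\infty$, $0<q_1\le\infty$, $p_2,q_2\ge1$ and $\bar p=\min(1,p_1)$. Then $\id_\cN$ is nuclear if, and only if, the condition of Theorem~{\upshape\ref{main}(i)} holds with $\sigma_{1,j}$, $\vp_1$, $p_1$, $q_1$ replaced by
\[
\sigma_{1,j}\,\vp_1(2^{-j})^{1-\bar p},\qquad\vp_1^{\bar p},\qquad\max(1,p_1),\qquad\max(1,q_1).
\]
\end{theorem}

\begin{proof}
Write $\vp=\vp_1$, $p=p_1$ and $\phi_j=\vp(2^{-j})$. Let $\hat\qn$ be the Banach space normed by
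\[
\big\|(\phi_j^{1-\bar p}\lambda_j)_j\mid\qn_{\vp^{\bar p},\max(1,p),\max(1,q_1)}\big\|.
\]
For $p<1$ we have $\|g\|_{1,P}\le\|g\|_{p,P}^p\|g\|_\infty^{1-p}$, and on level $j$ we have $\phi_j\|g\|_\infty\le\|g\mid m_1^j\|$. So $\qn_1\hookrightarrow\hat\qn$, and the sufficiency follows.

For the necessity we show that every finitely supported $\lambda$ in the unit ball of $\hat\qn$ lies in the convex hull of a fixed ball of $\qn_1$. The unit ball of $\ell_1^n$ is the convex hull of that of $\ell_{q_1}^n$ for $q_1<1$. So it suffices to treat one level $j$ and $p<1$.

Let $g$ have norm at most $1$ in the $j$-th level of $\hat\qn$, and put $\pi_Q=\phi_j|g_Q|$. Then $\pi_Q\le1$, and for $j_P\le j$,
\[
\sum_{Q\subset P}\pi_Q\le N_P:=2^{jd}|P|\Big(\frac{\phi_j}{\vp(\ell(P))}\Big)^p .
\]
Here $N_P\ge1$ because $\vp\in\mathcal G_p$. We use systematic sampling. Order $\cT_j$ so that the subcubes of every $P$ are consecutive, and place intervals of lengths $\pi_Q$ end to end on the real line. Let $E$ be the union of those $Q$ whose interval meets a uniformly random translate of $\mathbb Z$. Then $Q$ is chosen with probability $\pi_Q$, and at most $2N_P$ cubes are chosen in $P$. Thus $g$ is the mean of the functions $\phi_j^{-1}\operatorname{sgn}(g)\chi_E$, whose quasi-norms in $m_1^j$ are at most $2^{1/p}$.

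Consequently, every functional on $\qn_1$ agrees on the finitely supported sequences with a functional on $\hat\qn$ whose norm is larger by at most a fixed factor. A nuclear representation of $D_a$ on $\qn_1$ thus yields a nuclear operator on $\hat\qn$ as in Proposition~\ref{tail}(ii). That proposition and Theorem~\ref{NF}(i) give the necessity.
\end{proof}

For power functions the resulting condition does not depend on $q_1,q_2$. By \eqref{sand} and Proposition~\ref{transfer} it therefore holds in all scales. This gives the following extension of \eqref{old}.

\begin{corollary}\label{power}
Let $0<p_1\le u_1<\infty$, $1\le p_2\le u_2<\infty$, $0<q_1\le\infty$, $1\le q_2\le\infty$ and $\mathcal A\in\{\cN,\mathcal E\}$. Then $\mathcal A^{s_1}_{u_1,p_1,q_1}(\Omega)\hookrightarrow\mathcal A^{s_2}_{u_2,p_2,q_2}(\Omega)$ is nuclear if, and only if,
\[
\frac{s_1-s_2}d>1+\frac{(1-p_1)_+}{u_1}-\frac1{u_2}+\min\Big\{\frac{\min(1,p_1)}{u_1},\frac\vr{u_2}\Big\}.
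\]
The same holds for the spaces $B^{s_i,\tau_i}_{p_i,q_i}(\Omega)$ with $\tau_i=\frac1{p_i}-\frac1{u_i}$.
\end{corollary}

We close with two examples. In both, $\sigma_{i,j}=2^{js_i}$, $p_1>p_2\ge1$, $q_1,q_2\ge1$ and $\gamma>0$.

\begin{example}\label{ex1}
Let $p_1\le u_1<\infty$, $p_2<u_2<\infty$ and $\vr/u_2<1/u_1$. For small $t$ let
\[
\vp_1(t)=t^{d/u_1},\qquad\vp_2(t)\sim t^{d/u_2}|\log t|^{-\gamma/(1-\vr)},
\]
and let $s_1-s_2=d-d(1-\vr)/u_2$. This is the case of equality in \eqref{old}. Here $\alpha$ is bounded, $\beta$ grows geometrically, and $\omega_j\sim j^{-\gamma}$. By Theorem~\ref{main}(i)--(iii), $\id_A$ is nuclear if, and only if,
\[
\gamma>\frac1{\tn(q_1,q_2)}\quad(A=\cN),\qquad\gamma>1\quad(A=F),\qquad\gamma>\frac1{\tn(q_1,q_2/\vr)}\quad(A=B).
\]
For $q_1=1$, $q_2=2$ and $p_1=2p_2$, the three thresholds are $\frac12$, $1$ and $\frac14$.
\end{example}

\begin{example}
Let $\vp_1(t)\sim t^{d/p_1}|\log t|^\gamma$ for small $t$, $\vp_2(t)=t^{d/p_2}$, $s_1-s_2=d-\kappa$ and $q_1<q_2/\vr<\infty$. Then $v=\bar v\equiv1$, so with $\tn=\tn(q_1,q_2)$,
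\[
\Phi_\mu(\zeta)\sim(1+\mu)^{-\gamma}\|\zeta/a\|_\tn .
\]
Cutting $a$ into the blocks $2^i\le j<2^{i+1}$ shows that $\id_B$ is nuclear if $\gamma>1/\tn$. Conversely, for any decomposition as in Theorem~\ref{main}(iv), the triangle inequality on each block gives
\[
\sum_i2^{i(1/\tn-\gamma)}\le\sum_n\ \sum_{i:\,2^{i+1}>\mu_n}2^{-i\gamma}\|\zeta^{(n)}/a\|_\tn\lesssim\sum_n\Phi_{\mu_n}(\zeta^{(n)}).
\]
Hence $\id_B$ is nuclear if, and only if, $\gamma>1/\tn(q_1,q_2)$. The necessary condition in Theorem~\ref{main}(iii) reads $\gamma>1/\tn(q_1,q_2/\vr)$, which is strictly weaker. So the line $s_1-s_2=d-\kappa$ really is exceptional.
\end{example}

\begin{thebibliography}{99}

\bibitem{CDK} F.~Cobos, \'O.~Dom\'{\i}nguez and T.~K\"uhn, On nuclearity of embeddings between Besov spaces, J. Approx. Theory 225 (2018), 209--223.

\bibitem{EGL} D.E.~Edmunds, P.~Gurka and J.~Lang, Nuclearity and non-nuclearity of some Sobolev embeddings on domains, J. Approx. Theory 211 (2016), 94--103.

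\bibitem{FJ} M.~Frazier and B.~Jawerth, A discrete transform and decompositions of distribution spaces, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{Gro} A.~Grothendieck, Produits tensoriels topologiques et espaces nucl\'eaires, Mem. Amer. Math. Soc. 16 (1955).

\bibitem{HLeMS} D.D.~Haroske, H.-G.~Leopold, S.D.~Moura and L.~Skrzypczak, Nuclear and compact embeddings in function spaces of generalised smoothness, arXiv:2212.12222.

\bibitem{HLS} D.D.~Haroske, H.-G.~Leopold and L.~Skrzypczak, Nuclear embeddings in general vector-valued sequence spaces with an application to Sobolev embeddings of function spaces on quasi-bounded domains, arXiv:2009.00474.

\bibitem{HL} D.D.~Haroske and Z.~Liu, Generalized Besov-type and Triebel-Lizorkin-type spaces, arXiv:2302.09388.

\bibitem{HLiMS} D.D.~Haroske, Z.~Liu, S.D.~Moura and L.~Skrzypczak, Embeddings of generalised Morrey smoothness spaces, arXiv:2310.18282.

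\bibitem{HMS22} D.D.~Haroske, S.D.~Moura and L.~Skrzypczak, Wavelet decomposition and embeddings of generalised Besov-Morrey spaces, arXiv:2009.03273.

\bibitem{HMS26} D.D.~Haroske, S.D.~Moura and L.~Skrzypczak, Compact embeddings of generalised Morrey smoothness spaces on bounded domains, arXiv:2603.06129.

\bibitem{HS22} D.D.~Haroske and L.~Skrzypczak, Nuclear embeddings of Morrey sequence spaces and smoothness Morrey spaces, arXiv:2211.02594.

\bibitem{HS25} D.D.~Haroske and L.~Skrzypczak, Generalised Morrey sequence spaces, arXiv:2502.13517.

\bibitem{He} L.I.~Hedberg, On certain convolution inequalities, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{Liu} Z.~Liu, Entropy numbers of compact embeddings between generalized Besov--Morrey spaces on bounded domains, arXiv:2612.01174.

\bibitem{NNS} S.~Nakamura, T.~Noi and Y.~Sawano, Generalized Morrey spaces and trace operator, Sci. China Math. 59 (2016), 281--336.

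\bibitem{PR} A.~Pe{\l}czy\'nski and H.P.~Rosenthal, Localization techniques in $L^p$ spaces, Studia Math. 52 (1975), 263--289.

\bibitem{Pi71} A.~Pietsch, $r$-Nukleare Sobolevsche Einbettungsoperatoren, in: Elliptische Differentialgleichungen II, Akademie-Verlag, Berlin, 1971, 203--215.

\bibitem{Pi80} A.~Pietsch, Operator Ideals, North-Holland, Amsterdam, 1980.

\bibitem{Ry} V.S.~Rychkov, On restrictions and extensions of the Besov and Triebel-Lizorkin spaces with respect to Lipschitz domains, J. London Math. Soc. (2) 60 (1999), 237--257.

\bibitem{To} A.~Tong, Diagonal nuclear operators on $l_p$ spaces, Trans. Amer. Math. Soc. 143 (1969), 235--247.

\bibitem{Tr06} H.~Triebel, Theory of Function Spaces III, Birkh\"auser, Basel, 2006.

\bibitem{Tr17} H.~Triebel, Nuclear embeddings in function spaces, Math. Nachr. 290 (2017), 3038--3048.

\bibitem{Yao} L.~Yao, Some intrinsic characterizations of Besov-Triebel-Lizorkin-Morrey-type spaces on Lipschitz domains, arXiv:2112.03996.

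\bibitem{YSY} W.~Yuan, W.~Sickel and D.~Yang, Morrey and Campanato Meet Besov, Lizorkin and Triebel, Lecture Notes in Math. 2005, Springer, Berlin, 2010.

\end{thebibliography}

\end{document}
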